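\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof\,}}{\hfill$\Box$\medskip}

\title{Short proofs for saturation games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the saturation game $(n,{\mathcal P})$, Mini and Max alternately add edges
to the empty graph on $n$ vertices, subject to never creating the monotone
increasing property ${\mathcal P}$. The game stops when no edge can be added.
Max wants the final number of edges to be large and Mini wants it to be small.

Hefetz, Krivelevich, Naor and Stojakovi\'c proved six theorems on the games in
which ${\mathcal P}$ is $k$-connectivity, non-$k$-colorability, or the
existence of a matching of a given size. We give short deterministic proofs of
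all six. Their two bounds for connectivity follow from a single stronger one,
whose error term is linear in $n$ for every $k$.
\end{abstract}

\section{Introduction}\label{sec::intro}

Fix a monotone increasing property ${\mathcal P}$ of graphs on $n$ vertices and
a graph $G\notin{\mathcal P}$. A non-edge of $G$ is \emph{legal} if adding it
does not create ${\mathcal P}$, and $G$ is \emph{saturated} if none of its
non-edges is legal. The \emph{saturation game} $(n,{\mathcal P})$ starts from
the empty graph. Mini and Max claim legal edges in turn, adding them to a common
graph, until this graph is saturated. Mini tries to minimize its number of edges
and Max tries to maximize it. The result of optimal play is the \emph{score}
$s(n,{\mathcal P})$. Unless a statement names the first player, it holds
whoever starts.

The first game of this kind was the triangle-free game of F\"uredi, Reimer and
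Seress~\cite{FRS}; see~\cite{Pralat} for recent progress on it. Carraher,
Kinnersley, Reiniger and West~\cite{CKRW} and Lee and Riet~\cite{LR} treated
odd cycles, trees, stars and paths. Hefetz, Krivelevich, Naor and
Stojakovi\'c~\cite{HKNS} proved two theorems on each of connectivity,
colorability and matchings. We reprove all six. Apart from textbook facts, we
use only Harary's sparse $k$-connected graphs and the Berge--Tutte formula.

We start with the property ${\mathcal C}_k$ of being spanning and
$k$-vertex-connected. The score for $k=1$ was found in~\cite{CKRW}. For large
$n$, Theorems~1.1 and~1.2 of~\cite{HKNS} state, respectively, that
\begin{align}
s(n,{\mathcal C}_k)&\ge \binom n2-5kn^{3/2} &&\text{for } k\ge1,\label{eq::old1}\\
s(n,{\mathcal C}_k)&\ge \binom n2-(k-1)(2k-4)\,[n-(k-1)(2k-3)] &&\text{for } k\ge5.\label{eq::old2}
\end{align}
They are proved there by two different methods. One strategy gives more than
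both.

\begin{theorem}\label{th::conn}
If $k\ge1$ and $n$ is sufficiently large, then
$s(n,{\mathcal C}_k)\ge\binom n2-4k(n-5k+1)$.
\end{theorem}

\begin{remark}
Theorem~\ref{th::conn} clearly implies~\eqref{eq::old1}. It
implies~\eqref{eq::old2} because the two error terms are the values of
$b(n-k+1-b)$ at $b=4k$ and at $b=(k-1)(2k-4)$, and $4k\le(k-1)(2k-4)$ for
$k\ge5$. As far as we know, a linear error term is new for $2\le k\le4$.
\end{remark}

Next, let $\chi_{>k}$ be the property of not being $k$-colorable. The following
is Theorem~1.4 of~\cite{HKNS}.

\begin{theorem}\label{th::3col}
$s(n,\chi_{>3})\le 21n^2/64+O(n)$.
\end{theorem}

We keep Mini's strategy from~\cite{HKNS} essentially unchanged. Its original
analysis takes nine claims, which we replace by two invariants and one count.

Theorem~1.5 of~\cite{HKNS} is the next statement, with a large constant in place
of $10$ and with $n$ large. (The case $k=1$ has to be excluded, since the score
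is then $0$.)

\begin{theorem}\label{th::kcol}
If $n>k\ge2$, then $s(n,\chi_{>k})\ge(1-10\log k/k)\binom n2$.
\end{theorem}

The proof in~\cite{HKNS} analyzes a randomized strategy. Keusch~\cite{Keusch}
later obtained the stronger bound $(1-1/\lceil k/2\rceil)\binom n2$ for $k\ge3$,
using potential functions defined on all vertex subsets. We do not recover his
bound, but Theorem~\ref{th::kcol} needs much less than either argument: Max
places the vertices on a cycle and always claims a shortest legal edge.

Finally, let $\mathcal{PM}$ and ${\mathcal M}_k$ be the properties of containing
a perfect matching and a matching with $k$ edges. The last two results are
Theorems~1.6 and~1.7 of~\cite{HKNS}.

\begin{theorem}\label{th::PM}
$s(n,\mathcal{PM})\ge\binom{n-4}2$ for every even $n\ge8$.
\end{theorem}

\begin{theorem}\label{th::Mk}
Let $k\ge2$. If $k$ is even and Max starts, or $k$ is odd and Mini starts, then
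$s(n,{\mathcal M}_k)\ge n-1$. Otherwise $s(n,{\mathcal M}_k)\le\binom{2k-1}2$.
\end{theorem}

The original proofs go through ten end-game lemmas. Ours rest on one rule: keep
every component Hamiltonian. Lee and Riet~\cite{LR} used essentially this rule
in a path-avoiding game in which the player may pass, and pointed out that
without passing it breaks down at disjoint unions of cliques. In the
${\mathcal M}_k$ game the congruence $\binom m2\equiv\lfloor m/2\rfloor \pmod 2$
provides the missing move to one of the two players. This accounts for both
halves of Theorem~\ref{th::Mk}.

\subsection{Notation and preliminaries}

During a game, $G$ denotes the current graph and $V$ its vertex set. Non-edges
of $G$ are called \emph{free} edges. We write $e(G)$, $d_G(v)$ and $\nu(G)$ for
the number of edges, the degree of $v$ and the matching number, and
$G\setminus S$ for the graph obtained by deleting the vertices of $S$. A
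component is \emph{odd} or \emph{even} according to its number of vertices.
Logarithms are natural.

The following opening is a weak form of the long path strategy of~\cite{HKNS}.
We need it only for ${\mathcal C}_1$ and $\mathcal{PM}$.

\begin{lemma}\label{lem::path}
Let $2\le\ell\le n-2$, and suppose that no graph with an isolated vertex has the
property ${\mathcal P}$. Then Max can ensure that, after one of his moves, some
path with $\ell$ or $\ell+1$ vertices contains all non-isolated vertices.
\end{lemma}

\begin{proof}
His first move creates such a path $P$ with two or three vertices. Suppose that
$P$ has fewer than $\ell$ vertices. If Mini's next edge has an endpoint
$x\notin V(P)$, Max joins $x$ to an end of $P$ not adjacent to $x$. Otherwise he
joins an isolated vertex to an end of $P$. The path gains one or two vertices
and again contains all non-isolated vertices. At least one isolated vertex is
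left, so the move is legal.
\end{proof}

Section~\ref{sec::conn} contains the proof of Theorem~\ref{th::conn},
Section~\ref{sec::color} those of Theorems~\ref{th::3col} and~\ref{th::kcol},
and Section~\ref{sec::match} those of Theorems~\ref{th::PM} and~\ref{th::Mk}.
Section~\ref{sec::open} lists some questions that remain open.

\section{Connectivity games}\label{sec::conn}

As in the proof of~\eqref{eq::old2} in~\cite{HKNS}, Max builds a $k$-connected
core and hangs the other vertices on it. The new point is the timing. He attends
to a vertex as soon as its degree reaches $k$, and this keeps all his moves
legal.

\medskip\noindent\textbf{Proof of Theorem~\ref{th::conn}}
The final graph is not $k$-connected, so there is a partition $V=A\cup S\cup B$
with $|S|=k-1$, with $A,B\ne\emptyset$, and with no edge between $A$ and $B$. By
saturation all other pairs are edges, so the final graph has $\binom n2-|A||B|$
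edges. It thus suffices to force $\min\{|A|,|B|\}\le4k$. For $k=1$ this is done
by Lemma~\ref{lem::path} with $\ell=n-2$.

Let $k\ge2$, and put $m=\lfloor\frac{4k-2}{k-1}\rfloor>\frac{3k-1}{k-1}$ and
$r=\lceil n/m\rceil+k$. Fix a set $V_0\subseteq V$ of size $r$ and a
$k$-connected graph $H$ on $V_0$ with $\lceil kr/2\rceil$ edges; such a graph
exists whenever $r>k\ge2$~\cite{Harary}. Max maintains a set $U$, initially
$V\setminus V_0$. To \emph{attach} $x\in U$, he picks a non-neighbor $c\in V_0$
of $x$ to which at most $m-2$ vertices have been assigned, claims $xc$, assigns
$x$ to $c$, and deletes $x$ from $U$. Such a vertex $c$ exists whenever
$d_G(x)\le k$, since at most $(n-r)/(m-1)<r-k$ vertices of $V_0$ have $m-1$ or
more vertices assigned to them.

\begin{description}
\item[Stage I:] While $|U|\ge3$, Max plays as follows.
\begin{description}
\item[(1)] If Mini's last edge $xy$ raised the degree of $x\in U$ to $k$, he
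attaches $x$. If $y\in U$, he also assigns $y$ to the same vertex $c$ and
deletes it from $U$.
\item[(2)] Otherwise he claims a free edge of $H$. If there is none, he attaches
any vertex of $U$.
\end{description}
\item[Stage II:] Max plays arbitrarily.
\end{description}

After each of his moves in Stage~I, the set $U$ is non-empty and all its
vertices have degree less than $k$. Hence his moves are legal, and the game does
not end while $|U|\ge3$.

We claim that $H\subseteq G$ when Stage~I ends. If not, rule~(2) was used at
most $kr/2$ times, always for an edge of $H$. Consider a vertex $x$ attached by
rule~(1). It stayed in $U$ while receiving its first $k-1$ edges, so all of them
are edges of Mini that were answered by rule~(2). Each such edge has two
endpoints, so rule~(1) was used at most $kr/(k-1)$ times. Each use deletes at
most two vertices from $U$, whence
\[
n\le r+\frac{2kr}{k-1}+2=\frac{3k-1}{k-1}\,r+2 .
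\]
For large $n$ this contradicts $r=n/m+O(1)$ and $m>\frac{3k-1}{k-1}$.

Now consider the final partition. Since $H\setminus S$ is connected, we may
assume that $V_0\subseteq A\cup S$. For $c\in V_0$, let $D_c$ consist of $c$ and
the at most $m$ vertices assigned to it. These sets are disjoint and connected,
and they cover all but at most two vertices. If $D_c$ meets $B$, then it also
meets $S$, and this happens for at most $k-1$ vertices $c$. Therefore
$|B|\le m(k-1)+2\le4k$.\hfill$\Box$

\section{Colorability games}\label{sec::color}

In the game $(n,\chi_{>3})$, Mini joins as many vertices as she can to one
vertex $v_0$. We show that for every vertex which Max forces into the color
class of $v_0$, three others stay out of it.

\medskip\noindent\textbf{Proof of Theorem~\ref{th::3col}}
Mini maintains a partition $V=T\cup M\cup B$, starting with $T=\{v_0\}$ and
$M=\emptyset$. Until $B$ is empty, the following will hold before each move of
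Max.
\begin{description}
\item[(P1)] In every proper $3$-coloring of $G$, the color of $v_0$ appears on
all of $T$ and nowhere in $M$.
\item[(P2)] $G\setminus T$ is bipartite, each of its components contains at most
one vertex of $B$, and $v_0$ has no neighbor in $B$.
\end{description}
Adding a legal edge preserves (P1), and (P1) implies that $T$ is independent and
$G[M]$ is bipartite. To \emph{lift} $x\in B$, Mini claims $v_0x$ and moves $x$
to $M$. This preserves (P1), and it is legal whenever $G\setminus T$ is
bipartite, since $T$ remains independent.

\begin{description}
\item[Stage I:] If Mini starts, she lifts any vertex of $B$. From then on, let
$e$ be Max's last edge. If $e=v_0x$ with $x\in B$, she first moves $x$ to $M$.
She then plays as follows.
\begin{description}
\item[(1)] If $G\setminus T$ has an odd cycle, she moves the vertex of $B$ on
this cycle to $T$, and then lifts any vertex of $B$.
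\item[(2)] Otherwise she lifts a vertex of $B$ from a component of
$G\setminus T$ that meets $e$, or any vertex of $B$ if there is no such vertex.
\end{description}
\item[Stage II:] As soon as $B=\emptyset$, Mini plays arbitrarily.
\end{description}

We check the invariants. In case~(1), the edge $e$ lies inside one component $L$
of the previous graph $G\setminus T$, because joining two bipartite components
creates no odd cycle. In every proper $3$-coloring the odd cycle uses the color
of $v_0$. By (P1) and (P2), this can only happen at the unique vertex $x$ of
$L\cap B$. So moving $x$ to $T$ preserves (P1). It also restores (P2), since
$L\setminus\{x\}\subseteq M$. In case~(2), a component can contain two vertices
of $B$ only if $e$ has just joined two components, and then Mini lifts one of
the two. Thus she can follow the strategy, and the game does not end while
$B\neq\emptyset$.

Call a vertex of $G\setminus T$ \emph{live} if its component meets $B$.
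Initially $n-1$ vertices are live. No round creates a new live vertex: if $e$
joins a live component to a non-live one, Mini lifts the only vertex of $B$ in
their union. In case~(1), the at least three vertices of $L$ cease to be live,
and so does the vertex which Mini then lifts. The latter exists except possibly
on the last occasion. Hence $4(|T|-1)-1\le n-1$, that is, $|T|\le n/4+1$.

In the final graph $T$ is independent and $G\setminus T=G[M]$ is bipartite. It
therefore has at most $t(n-t)+(n-t)^2/4$ edges, where $t=|T|$. This expression
increases for $t\le n/3$, and at $t=n/4+1$ it equals
$21n^2/64+O(n)$.\hfill$\Box$

\medskip

For the lower bound we use an observation that also appears
in~\cite{HKNS,Keusch}. If $d_G(v)\le k-2$, then every free edge at $v$ is legal,
because $v$ can be recolored after the edge is added.

\medskip\noindent\textbf{Proof of Theorem~\ref{th::kcol}}
Let $V=\mathbb Z_n$, and define the \emph{length} of a pair to be the cyclic
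distance between its vertices. Max always claims a legal edge of minimum length.

Let $A_1,\dots,A_k$ be the classes of a proper $k$-coloring of the final graph.
By saturation, this graph has $\frac12(n^2-\sum_i|A_i|^2)$ edges. For $v\in V$,
let $g(v)$ be the least positive integer such that $v+g(v)$ is in the class of
$v$, and let $N(d)=|\{v:g(v)\le d\}|$. We claim that
\begin{equation}\label{eq::gaps}
N(d)\le\frac{4dn}{k-1}\qquad\text{for }1\le d<n .
\end{equation}
Assume that $N(d)>0$, and consider the first moment at which no edge of length
at most $d$ is legal. Until then Max has claimed only edges of length at most
$d$. There are at most $dn$ such pairs and at least one is never claimed, so
$e(G)<2dn$ at this moment. If $g(v)\le d$, then the pair $\{v,v+g(v)\}$ is free
but not legal, so $d_G(v)\ge k-1$. Summing degrees gives~\eqref{eq::gaps}.

The numbers $g(v)$ add up to $n$ over each non-empty class. By the
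Cauchy--Schwarz inequality, $|A_i|^2\le n\sum_{v\in A_i}1/g(v)$. Now write
$1/g=\sum_{d\ge g}\frac1{d(d+1)}$, and use~\eqref{eq::gaps} for $d<k$ and
$N(d)\le n$ for $d\ge k$. This gives
\[
\frac1n\sum_{i=1}^k|A_i|^2\le\sum_{d\ge1}\frac{N(d)}{d(d+1)}
\le\frac{4n}{k-1}\sum_{d=1}^{k-1}\frac1{d+1}+\frac nk
\le\frac{10\,n\log k}{k}.
\]
So the final graph has at least $(1-10\log k/k)\,n^2/2$ edges, and the theorem
follows.\hfill$\Box$

\section{Matching games}\label{sec::match}

Let $\mu(G)=\sum_C\lfloor|C|/2\rfloor$, where $C$ runs over the components of
$G$. Adding an edge raises $\mu$ by one if the edge joins two odd components,
and leaves $\mu$ unchanged otherwise. Clearly $\nu(G)\le\mu(G)$, with equality
if every component has a Hamilton path.

Call a graph \emph{tidy} if each of its components with at least three vertices
has a Hamilton cycle. The next lemma applies to both matching games. It is the
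repair step of Lee and Riet~\cite{LR}, which also occurs in the end-games
of~\cite{HKNS}.

\begin{lemma}\label{lem::repair}
Suppose that $G$ is tidy, or arises from a tidy graph by one move. Then every
free edge inside a component of $G$ is legal. If $G$ is not tidy, then one such
edge makes it tidy.
\end{lemma}

\begin{proof}
In a tidy graph, every vertex is an end of a Hamilton path of its component. If
the move joined two components, then two such paths and the new edge form a
Hamilton path of their union. Hence $\nu(G)=\mu(G)$, and an edge inside a
component cannot increase $\nu$. If $G$ is not tidy, join the ends of the new
path.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{th::PM}}
By Lemma~\ref{lem::path}, Max can build a path $P$ with $n-4$ or $n-3$ vertices
such that all other vertices are isolated. Write $W=V(P)$. It suffices to turn
$W$ into a clique, so we may assume that $W$ contains a free edge whenever one
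is needed.

Max succeeds as soon as he leaves a tidy graph. Indeed, from then on he restores
tidiness whenever necessary, and otherwise claims a free edge inside $W$. By
Lemma~\ref{lem::repair} all free edges inside $W$ remain legal, so the game does
not end before $W$ is a clique.

To \emph{close} a path, Max claims the edge between its ends, or a free edge
inside $W$ if the ends are already adjacent. All his moves below leave an
isolated vertex, and are therefore legal. Consider Mini's next edge.
\begin{description}
\item[(1)] If it has zero or two endpoints in $W$, Max closes $P$ and leaves a
tidy graph.
\item[(2)] If it is $wx$ with $w\in W$, $x\notin W$, and $|W|=n-4$, Max joins
$x$ to an end of $P$ other than $w$. He then starts again with this longer path
as $P$.
\item[(3)] If it is $wx$ with $w\in W$, $x\notin W$, and $|W|=n-3$, Max closes
$P$. Now $W$ is spanned by an odd cycle, and two isolated vertices $y,z$ remain.
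\end{description}

We finish case~(3) along the lines of~\cite[Lemma~4.3]{HKNS}. The set
$W\cup\{x\}$ is spanned by a path and has even size, so $yz$ is not legal. If
Mini's next edge avoids $y$ and $z$, Max closes this path and leaves a tidy
graph. Otherwise we may assume that her edge joins $y$ to $W\cup\{x\}$. Max
claims $xy$ if it is free, and $yw$ otherwise. Now $x$ and $y$ are adjacent, and
each has a neighbor on the odd cycle. It follows that $G\setminus\{z,v\}$ has a
perfect matching for every $v\ne z$. So $z$ stays isolated, and the game ends
with a clique on the other $n-1$ vertices.\hfill$\Box$

\medskip

For Theorem~\ref{th::Mk} we may assume that $n\ge2k$, since otherwise the score
is $\binom n2$ and both bounds hold. The Berge--Tutte formula~\cite{Berge}
states that
\[
\nu(G)=\min_{S\subseteq V}\big(|S|+\mu(G\setminus S)\big).
\]
It yields the following part of Mader's description~\cite{Mader} of the
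saturated graphs.

\begin{lemma}\label{lem::final}
The final graph of the game $(n,{\mathcal M}_k)$ has a set $S$ of vertices of
degree $n-1$ such that $|S|+\mu(G\setminus S)=k-1$ and all components of
$G\setminus S$ are odd cliques.
\end{lemma}

\begin{proof}
The final graph is saturated and not complete, so $\nu(G)=k-1$. Let $S$ attain
the minimum above. A free edge that does not change $\mu(G\setminus S)$ would be
legal, so every free edge joins two odd components of $G\setminus S$. Since
there is a free edge, the lemma follows.
\end{proof}

Let ${\mathcal A}$ be the player after whose moves $e(G)\equiv k-1\pmod2$. Thus
${\mathcal A}$ is Max in the first case of Theorem~\ref{th::Mk}, and Mini in the
second. In the \emph{tidy strategy}, ${\mathcal A}$ makes the first available
move from the following list.
\begin{description}
\item[(i)] If $G$ is not tidy, make it tidy as in Lemma~\ref{lem::repair}.
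\item[(ii)] Claim a free edge inside a component.
\item[(iii)] Join two isolated vertices.
\end{description}

\begin{lemma}\label{lem::tidy}
${\mathcal A}$ can follow the tidy strategy until $G$ is a disjoint union of
cliques which either is saturated or has at most one isolated vertex.
\end{lemma}

\begin{proof}
Every move on the list leaves a tidy graph, and moves (i) and (ii) are legal by
Lemma~\ref{lem::repair}. If neither is available, then $G$ is a disjoint union
of cliques. As it is the turn of ${\mathcal A}$,
\[
\nu(G)=\sum_C\left\lfloor\frac{|C|}2\right\rfloor\equiv\sum_C\binom{|C|}2
=e(G)\equiv k\pmod2 .
\]
Hence $\nu(G)\le k-2$, and (iii) is legal provided that two isolated vertices
exist. Finally, if the opponent has no move, then $G$ is tidy and saturated, so
its components are cliques by Lemma~\ref{lem::repair}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{th::Mk}}
Throughout, $S$ denotes the set given by Lemma~\ref{lem::final} for the final
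graph.

Suppose first that ${\mathcal A}$ is Max. It is enough for him to reach a graph
that has at most one isolated vertex or satisfies $\mu(G)\ge k$, as both
conditions persist. Indeed, if $S\ne\emptyset$, then the final graph has a
vertex of degree $n-1$. If $S=\emptyset$, then $\mu=k-1$ at the end, so at most
one vertex is isolated, and all other components are cliques of order at least
three. Either way there are at least $n-1$ edges.

Max follows the tidy strategy until he reaches his goal, with one exception,
adapted from~\cite{HKNS}. Suppose that $\mu(G)=k-1$ and Mini joins a vertex $u$
of an even component $C$ to an odd component $D$. Unless he has already reached
his goal, Max claims $uz$ for an isolated vertex $z$. This raises $\mu$ to $k$.
The move is legal, because deleting $u$ separates the odd sets
$C\setminus\{u\}$, $D$ and $\{z\}$, so that
$\nu(G)\le1+\mu(G\setminus\{u\})\le k-1$.

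Assume that Max never reaches his goal. Then the exception never occurs, and by
Lemma~\ref{lem::tidy} he follows the tidy strategy to the end. The final graph
has an isolated vertex, so $S=\emptyset$, all components are odd, and $\mu=k-1$.
Consider the last edge that joined two components. It created an odd component,
so it joined an even component to an odd one. It was claimed by Mini, since Max
only joins components by move (iii). Neither this edge nor any later one changed
$\mu$. So the exception did occur, a contradiction.

Now suppose that ${\mathcal A}$ is Mini. She follows the tidy strategy until the
position described in Lemma~\ref{lem::tidy}, and then plays arbitrarily. Let
$p=|S|\le k-1$, and let $t$ be the number of components of $G\setminus S$ in the
final graph. If that position is saturated, then it is a disconnected final
graph, and $p=0$. Otherwise it consists of at most $k$ cliques, since
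$\nu\le k-1$ and at most one of the cliques is a single vertex. Then the final
graph has no independent set of size $k+1$, so $t\le k$. In both cases
$p(t-1)\le pk\le p(2k-1-p)$.

Let $I$ consist of one vertex from each component of $G\setminus S$. This set is
independent, and $|V\setminus I|=p+2\mu(G\setminus S)=2k-2-p$. Each vertex of
$S$ has $t$ neighbors in $I$, and every other vertex outside $I$ has one.
Therefore
\begin{align*}
e(G)&\le\binom{2k-2-p}2+(2k-2-p)+p(t-1)\\
&\le\binom{2k-1-p}2+p(2k-1-p)\le\binom{2k-1}2 .
\end{align*}
This completes the proof.\hfill$\Box$

\section{Concluding remarks and open problems}\label{sec::open}

Every saturated graph in the ${\mathcal C}_k$ game misses at least $n-k$ edges.
Theorem~\ref{th::conn} therefore shows that
$\binom n2-s(n,{\mathcal C}_k)=\Theta(n)$ for each fixed $k$. The coefficient of
$n$ is $2$ for $k=1$ by~\cite{CKRW}, and it would be interesting to determine it
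for all $k$.

For three colors, Keusch's lower bound~\cite{Keusch} and Theorem~\ref{th::3col}
place the score between $n^2/4-O(n)$ and $21n^2/64+O(n)$. In case~(1) of Mini's
strategy her move is not needed to restore (P1) or (P2), and she simply lifts an
arbitrary vertex. We do not know whether a better use of this move lowers the
constant.

Finally, it is conjectured in~\cite{HKNS} that the game in which a Hamilton
cycle must be avoided has score $\Theta(n^2)$. The arguments given here do not
settle this conjecture.

\end{document}
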